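\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\CN}{\mathbb{C}}
\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\DC}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\NHH}{\mathrm{NHH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\supp}{\mathrm{supp}}
\numberwithin{equation}{section}

\begin{document}

\title{Two obstructions to phantoms on surfaces}
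\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth projective surface containing a quasi-phantom $\A$ with
$\HH^{-1}(\A)=0$ has $p_g=q=0$ and no effective anti-canonical divisor, however
singular or non-reduced. This proves the conjecture of Borisov--Kemboi for all
such phantoms, in particular for those detected by Kuznetsov's height criterion.
We also find a second obstruction, coming from $|-2K|$. The blow-up of the plane
at the ten nodes of a general rational sextic has no anti-canonical divisor, yet
all of its exceptional collections of line bundles of maximal length are full.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives necessary conditions for a smooth complex projective surface
$X$ to contain a phantom. A non-zero admissible subcategory $\A\subset\DC(X)$ is
a \emph{quasi-phantom} when $\HH_\bullet(\A)=0$ and $K_0(\A)$ is finite, and a
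\emph{phantom} when both groups vanish. The earliest examples came from surfaces
of general type \cite{BGvBS13,GO13,BGvBKS15}. Krah \cite{Kra24} then found a
phantom on the blow-up of $\PB^2$ at ten general points. Further phantoms on
rational surfaces were obtained by Ma--Xiong--Yang \cite{MXY25,MXY26} and by
Kemboi et al.\ \cite{KKL+26}. In these four papers the phantom is orthogonal to
an exceptional collection of line bundles of positive height in the sense of
Kuznetsov \cite{Kuz15}.

Ma--Xiong--Yang ask for a classification of the surfaces that contain phantoms.
Pirozhkov \cite{Pir23} showed that del Pezzo surfaces contain none.
Borisov--Kemboi \cite{BK25} proved the same for surfaces with a smooth
anti-canonical curve $E$ such that $\Pic(X)\to\Pic(E)$ is injective, and
conjectured that an effective anti-canonical divisor is enough
\cite[Conjecture 1.3]{BK25}. The injectivity assumption was removed in
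\cite[Appendix B]{MXY25}. These arguments rest on the autoequivalences of an
elliptic curve, so they need the divisor to be smooth. Many rational surfaces,
however, have only non-reduced anti-canonical divisors.

Our first result allows any divisor, at the cost of an assumption on one
negative Ext group. Write $\pi\colon\DC(X)\to\A$ for the left adjoint of the
inclusion.

\begin{thm}\label{main-1}
Let $X$ be a smooth complex projective surface, and let $\A\subset\DC(X)$ be a
non-zero admissible subcategory with $\HH_\bullet(\A)=0$. Assume that at least
one of the following holds:
\begin{enumerate}
\item[(i)] $\HH^{-1}(\A)=0$;
\item[(ii)] $\pi G\neq0$ and $\Ext^{-1}(\pi G,\pi G)=0$ for some $G$ which is a
skyscraper sheaf or an exceptional line bundle.
\end{enumerate}
Then $p_g(X)=q(X)=0$ and $|-K_X|=\emptyset$.
\end{thm}

Condition (i) depends only on $\A$. It holds for the orthogonal of any
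exceptional collection of positive height (Lemma \ref{height}), and hence for the
phantoms on rational surfaces listed above. Condition (ii) is a weak form of the
co-connectivity established in \cite{Mat25} and \cite[Section 5]{MXY25}. Since a
rational surface with $K_X^2\geq0$ has $|-K_X|\neq\emptyset$ by Riemann--Roch, we
obtain:

\begin{cor}\label{cor-height}
Let $X$ be a rational surface with $|-K_X|\neq\emptyset$, for example any
rational surface of Picard rank at most $10$. Then every exceptional collection
of maximal length in $\DC(X)$ has height at most $0$.
\end{cor}

The objects in Corollary \ref{cor-height} may be arbitrary complexes. Thus
Krah's surface has the least Picard rank of any rational surface on which the
height criterion can detect a phantom.

One might expect Krah's construction to work as soon as $|-K_X|$ is empty. Our
second result shows that it does not. By a \emph{Coble surface} we mean the
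blow-up of $\PB^2$ at the ten nodes of an irreducible ten-nodal sextic. The strict
transform of the sextic is a $(-4)$-curve and is the only member of $|-2K_X|$, so
$|-K_X|=\emptyset$. A general Coble surface has no $(-2)$-curves
\cite[Section 3]{CD12}.

\begin{thm}\label{main-2}
Let $X$ be a blow-up of $\PB^2$ at ten points, possibly infinitely near, with
$|-2K_X|\neq\emptyset$. Let $\mathbb{E}$ be an exceptional collection of $13$ line
bundles on $X$.
\begin{enumerate}
\item[(1)] The height of $\mathbb{E}$ is at most $0$.
\item[(2)] If $X$ is a Coble surface without $(-2)$-curves, then $\mathbb{E}$ is
full.
\end{enumerate}
\end{thm}

So Kuznetsov's fullness conjecture \cite[Conjecture 1.10]{Kuz14} holds for line
bundles on certain blow-ups of ten points that lie on no cubic.

These theorems fall short of the full classification. In particular, we do not
prove the Borisov--Kemboi conjecture without (i) or (ii), and we do not know
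whether Coble surfaces contain phantoms of other kinds.

Theorem \ref{main-1} is proved by deformation. Semi-orthogonal decompositions
extend in families by Belmans--Okawa--Ricolfi \cite{BOR20}, and anti-canonical
rational surfaces deform to ones with a smooth anti-canonical curve by Rains
\cite{Rai25}. A phantom could still become zero on the nearby fibres, since no
additive invariant sees it. Conditions (i) and (ii) rule this out. Theorem
\ref{main-2} uses the toric systems of Hille--Perling \cite{HP11}. The contraction
argument in its proof follows their method, as applied to del Pezzo surfaces by
Elagin--Lunts \cite{EL16}; the new step is Lemma \ref{key}.

Section \ref{sec-pre} collects the results that we quote, and Section
\ref{sec-def} treats phantoms in families. Theorems \ref{main-1} and \ref{main-2}
are proved in Sections \ref{sec-pf1} and \ref{sec-pf2}.

\section{Preliminaries}\label{sec-pre}

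All varieties are defined over $\CN$, surfaces are smooth, projective and
connected, and functors are derived.

\subsection{Hochschild homology and cohomology}

An admissible subcategory $\A\subset\DC(X)$ gives a semi-orthogonal decomposition
$\DC(X)=\langle\A,\B\rangle$, where $\B={}^\perp\A$. The projection $\pi$ has a
Fourier--Mukai kernel $P\in\DC(X\times X)$. By \cite{Kuz09},
\begin{equation}\label{HH-formula}
\HH^\bullet(\A)=\Ext^\bullet(P,P),\qquad
\HH_\bullet(\A)=H^\bullet(X\times X,P\otimes P^{T}),
\end{equation}
where $P^T$ is the transposed kernel. Moreover
$\HH_\bullet(X)=\HH_\bullet(\A)\oplus\HH_\bullet(\B)$, and the Chern character
respects this splitting and the corresponding splitting of $K_0(X)$.

\begin{lem}\label{numerical}
Let $\A$ be a non-zero admissible subcategory on a surface $X$.
\begin{enumerate}
\item[(1)] If $\HH_\bullet(\A)=0$, then the Euler form $\chi$ vanishes on $\A$,
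and $\A$ contains no non-zero sheaf.
\item[(2)] If $X$ is rational and $\chi$ vanishes on $\A$, then $\A$ is a phantom.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every object of $\A$ has zero Chern character in cohomology. Both claims
follow from Riemann--Roch, since a non-zero sheaf has a non-zero Hilbert
polynomial.

(2) For $E\in\A$ and any $G\in\DC(X)$ we have $\chi(G,E)=\chi(\pi G,E)=0$. As $X$
has a full exceptional collection, $\chi$ is non-degenerate on $K_0(X)$, and
$K_0(X)$ spans $\HH_\bullet(X)$. The first fact gives $K_0(\A)=0$. The second
then gives $\HH_\bullet(\B)=\HH_\bullet(X)$.
\end{proof}

\subsection{Height}

Suppose that $\B$ is generated by an exceptional collection $\mathbb{E}$. Its
normal Hochschild cohomology fits into a triangle \cite[Theorem 3.3]{Kuz15}
\[
\NHH^\bullet(\B,X)\longrightarrow\HH^\bullet(X)\longrightarrow\HH^\bullet(\A).
\]
The \emph{height} of $\mathbb{E}$ is the least $k$ with $\NHH^k(\B,X)\neq0$. On a
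rational surface, $\mathbb{E}$ has \emph{maximal length} if its length is the rank
of $K_0(X)$. In that case $K_0(\A)=0$ and $\HH_\bullet(\A)=0$.

\begin{lem}\label{height}
If $\mathbb{E}$ has positive height, then $\A\neq0$ and $\HH^{-1}(\A)=0$.
\end{lem}

\begin{proof}
In the exact sequence
\[
\HH^{-1}(X)\to\HH^{-1}(\A)\to\NHH^0(\B,X)\to\HH^0(X)\to\HH^0(\A)
\]
the first and third terms vanish, and the fourth is $\CN$.
\end{proof}

\subsection{Known restrictions on admissible subcategories}

\begin{thm}[{\cite[Proposition B.1, Corollary B.2]{MXY25}; see also
\cite{Pir23,BK25}}]\label{smooth-case}
A rational surface with a smooth anti-canonical curve contains no phantom. This
applies in particular to weak del Pezzo surfaces.
\end{thm}

The union $\supp(\A)$ of the supports of the objects of $\A$ is closed in $X$.

\begin{thm}\label{support}
Let $X$ be a surface, and let $\DC(X)=\langle\A,\B\rangle$.
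\begin{enumerate}
\item[(1)] \textup{(\cite[Theorem 1.1]{KO15})} One of $\A$ and $\B$ is supported
in the base locus of $|K_X|$.
\item[(2)] \textup{(\cite{Pir23b})} If $\alpha\colon X\to C$ is a morphism to a
smooth projective curve of positive genus, then
$\A\otimes\alpha^*\DC(C)\subset\A$.
\item[(3)] \textup{(\cite[Theorem 1.1 and Section 3]{Pir25})} Suppose that
$\A\neq0$ and $\supp(\A)\neq X$. Then every irreducible component of $\supp(\A)$
is a rational curve. Some component has negative intersection with $K_X$, and
some component has negative self-intersection.
\end{enumerate}
\end{thm}

\subsection{Toric systems}

Let $\{L_1,\dots,L_n\}$ be an exceptional collection of line bundles of maximal
length $n\geq5$ on a rational surface $X$. Writing $\Pic(X)$ additively, put
\[
A_i:=L_{i+1}-L_i\quad(1\leq i<n),\qquad A_n:=L_1-K_X-L_n,
\]
so that $\sum_iA_i=-K_X$. Indices are read modulo $n$.

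\begin{thm}[{\cite[Sections 2 and 3]{HP11}}]\label{toric}
There are a smooth complete toric surface $T$, with cyclically ordered boundary
curves $D_1,\dots,D_n$, and an isometry $\Pic(X)\cong\Pic(T)$ taking $A_i$ to
$D_i$.
\end{thm}

In particular $A_i\cdot A_{i+1}=1$, and $A_i\cdot A_j=0$ for $j\neq i,i\pm1$. Since
$n\geq5$, some $D_i$ is a $(-1)$-curve. For this $i$ we have
$A_i^2=K_X\cdot A_i=-1$.

By Serre duality, the \emph{rotated} sequence
$\{L_2,\dots,L_n,L_1\otimes\omega_X^{-1}\}$ is again exceptional. It is full if and
only if the original one is, because
${}^\perp\mathcal{C}=\mathcal{C}^\perp\otimes\omega_X^{-1}$ for
$\mathcal{C}=\langle L_2,\dots,L_n\rangle$. Rotation permutes the $A_i$ cyclically,
and therefore
\begin{equation}\label{acyclic}
H^\bullet(X,\CO_X(-A_i))=0\quad\text{for all } i.
\end{equation}

\begin{lem}[cf.\ \cite{HP11,EL16}]\label{contract}
Suppose that some $A_i$ is the class of a $(-1)$-curve $E$, and let
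$\sigma\colon X\to X'$ contract $E$. Then $X'$ has an exceptional collection of
line bundles of maximal length whose fullness implies that of
$\{L_1,\dots,L_n\}$.
\end{lem}

\begin{proof}
After rotating and twisting, we may take $L_1=\CO_X$ and $L_2=\CO_X(E)$. For
$j\geq3$ we have $L_j\cdot E=A_1^2+A_2\cdot A_1=0$, so $L_j=\sigma^*L_j'$. As
$\sigma^*$ is fully faithful, $\{\CO_{X'},L_3',\dots,L_n'\}$ is exceptional. If it
is full, then $\langle L_1,\dots,L_n\rangle$ contains $\sigma^*\DC(X')$. It also
contains $L_2/L_1=\CO_E(-1)$, so it equals $\DC(X)$ by Orlov's blow-up formula
\cite{Orl92}.
\end{proof}

\section{Phantoms in families}\label{sec-def}

Let $f\colon\CX\to S$ be a smooth projective family of surfaces over a smooth
connected curve, and fix a point $0\in S$. An $S$-linear decomposition
$\DC(\CX)=\langle\A_S,\B_S\rangle$ induces decompositions
$\DC(\CX_s)=\langle\A_s,\B_s\rangle$, and the projection functors commute with
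restriction to fibres \cite{Kuz11}. It also induces a decomposition on
$\CX\times_S\CX$. The first component of the structure sheaf of the relative
diagonal is a perfect complex $\mathcal{P}$, and its restriction to
$\CX_s\times\CX_s$ is the projection kernel $P_s$ of $\A_s$.

\begin{lem}\label{dvr}
Let $g\colon\mathcal{Y}\to S$ be smooth and projective, and let
$\mathcal{M}\in\DC(\mathcal{Y})$ have restrictions $M_s$ to the fibres. If
$M_0\neq0$ and $\Ext^{-1}(M_0,M_0)=0$, then $M_s\neq0$ for every $s\in S$.
\end{lem}

\begin{proof}
Put $N:=g_*\mathcal{H}om(\mathcal{M},\mathcal{M})$. This is a perfect complex on
$S$, and its derived fibre at $s$ computes $\Ext^\bullet(M_s,M_s)$. For a local
parameter $t$ at $s$ there is an exact sequence
\[
\Ext^{-1}(M_s,M_s)\longrightarrow\mathcal{H}^0(N)_s
\xrightarrow{\ t\ }\mathcal{H}^0(N)_s\longrightarrow\Hom(M_s,M_s),
\]
where the middle terms are stalks. At $s=0$ it shows that $\mathcal{H}^0(N)_0$ is
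torsion-free. This module is non-zero, because $\mathrm{id}_{\mathcal{M}}$ maps to
$\mathrm{id}_{M_0}\neq0$. Hence $\mathcal{H}^0(N)$ has positive rank. For every $s$,
the cokernel of $t$ is then a non-zero subspace of $\Hom(M_s,M_s)$.
\end{proof}

\begin{prop}\label{persist}
Let $\DC(\CX)=\langle\A_S,\B_S\rangle$ be $S$-linear. Suppose that $\A_0$ satisfies
the hypotheses of Theorem \ref{main-1}. Then $\A_s\neq0$ and
$\HH_\bullet(\A_s)=0$ for all but finitely many $s\in S$.
\end{prop}

\begin{proof}
By \eqref{HH-formula}, the spaces $\HH_\bullet(\A_s)$ are computed by the derived
fibres of one perfect complex on $S$, the direct image of
$\mathcal{P}\otimes\mathcal{P}^T$. Its support is closed and misses $0$, so it is
finite.

If (i) holds, then Lemma \ref{dvr} applies to $\mathcal{M}=\mathcal{P}$ and gives
$P_s\neq0$, that is, $\A_s\neq0$.

Suppose that (ii) holds. We may replace $S$ by a connected \'etale neighbourhood
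of $0$, because its image is cofinite. We can then extend $G$ to an object
$\mathcal{G}\in\DC(\CX)$. Indeed, a point of $\CX_0$ extends to a section of $f$.
An exceptional line bundle extends as well, since $H^2(\CO_{\CX_0})=0$ makes the
relative Picard scheme smooth along the fibre over $0$. Let $\mathcal{M}$ be the
projection of $\mathcal{G}$ to $\A_S$. Then $M_0=\pi G$ and $M_s\in\A_s$, and Lemma
\ref{dvr} gives $M_s\neq0$.
\end{proof}

\begin{cor}\label{spread}
Suppose that $\A\subset\DC(\CX_0)$ satisfies the hypotheses of Theorem
\ref{main-1}. Then for all but finitely many $s\in S$, the category $\DC(\CX_s)$
has a non-zero admissible subcategory with zero Hochschild homology.
\end{cor}

\begin{proof}
By the main theorem of \cite{BOR20}, every semi-orthogonal decomposition of
$\DC(\CX_0)$ extends to a linear decomposition over an \'etale neighbourhood of
$0$. Apply Proposition \ref{persist} to an extension of
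$\langle\A,{}^\perp\A\rangle$.
\end{proof}

\section{Proof of Theorem \ref{main-1}}\label{sec-pf1}

\subsection{Anti-canonical rational surfaces}

\begin{lem}\label{smoothing}
Let $X$ be a rational surface with $|-K_X|\neq\emptyset$. Then $X$ is a fibre of a
smooth projective family of rational surfaces over a smooth connected curve, in
which all but finitely many fibres have a smooth anti-canonical curve.
\end{lem}

\begin{proof}
For $X=\PB^2$ take a constant family. Otherwise choose $D\in|-K_X|$ and a
blow-down structure $\Gamma$, that is, a sequence of contractions from $X$ to a
Hirzebruch surface together with a ruling of the latter. By
\cite[Theorem 6.8]{Rai25}, the triples $(X,D,\Gamma)$ with fixed $K_X^2$ form an
algebraic stack with exactly two irreducible components, one for each parity of
the Hirzebruch surface. No condition on the divisor $D$ is imposed there.

The locus where $D$ is smooth is open. It meets both components, as one sees by
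blowing up distinct points of a smooth anti-canonical curve on $\mathbb{F}_0$ or
$\mathbb{F}_1$. So it is dense, and so is its preimage in a smooth chart around
$(X,D,\Gamma)$. Take an irreducible curve in the chart that passes through the
given point and meets this preimage. Pull the universal family back to the
normalization of this curve.
\end{proof}

\subsection{Surfaces with $p_g>0$ or $q>0$}

Let $Y$ be a minimal surface with $p_g(Y)>0$ or $q(Y)>0$. Either $K_Y$ is nef, or
$Y$ is a $\PB^1$-bundle over a curve of positive genus. Call distinct points
$p_1,\dots,p_m\in Y$ \emph{well placed} if, in the first case, none of them lies
on a rational curve and, in the second case, they lie in distinct fibres.

\begin{lem}\label{general-blowup}
Let $X$ be the blow-up of $Y$ at $m\geq0$ well placed points. Then every non-zero
admissible subcategory of $\DC(X)$ has non-zero Hochschild homology.
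\end{lem}

\begin{proof}
Suppose that $\A\neq0$ and $\HH_\bullet(\A)=0$. Put $Z:=\supp(\A)$ and
$\B:={}^\perp\A$. By Lemma \ref{numerical}(1), $\A$ contains no non-zero sheaf.

\emph{Step 1: $Z\neq X$.} If $x\notin\supp(\B)$, then $\CO_x\in\B^\perp=\A$, which is
impossible. So $\supp(\B)=X$. When $p_g>0$, Theorem \ref{support}(1) now gives
$Z\neq X$.

When $p_g=0$ and $q>0$, the Albanese map is a fibration $\alpha\colon X\to C$ over
a smooth curve of genus $q$. Let $j\colon X_c\hookrightarrow X$ be a smooth fibre,
and let $M\in\A$. By Theorem \ref{support}(2), the object
$j_*j^*M=M\otimes\alpha^*\CO_c$ belongs to $\A$. It is a direct sum of shifted
sheaves, since $X_c$ is a smooth curve. As $\A$ is closed under summands, we get
$j^*M=0$. Thus $Z\cap X_c=\emptyset$.

\emph{Step 2: the shape of $Z$.} The category $\A$ is the orthogonal direct sum of
admissible subcategories supported on the connected components of $Z$. We may
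therefore assume that $Z$ is connected, and we apply Theorem \ref{support}(3).

If $K_Y$ is nef, then a component of $Z$ that is negative on $K_X$ must be an
exceptional curve $E_i$. Any other component meeting $E_i$ would map to a rational
curve through $p_i$. Hence $Z=E_i$, and we put $Z':=E_i$.

If $Y$ is ruled, then all rational curves on $X$ lie in fibres, so $Z$ lies in a
single fibre $Z'$. This fibre contains a curve of negative self-intersection, so
it is a union of two $(-1)$-curves.

\emph{Step 3: passing to a del Pezzo surface.} Let $V$ be the blow-up of
$\PB^1\times\PB^1$ at one point. The formal completion of $X$ along $Z'$ is
isomorphic to that of $V$ along a curve $W$. In the first case $W$ is the
exceptional curve. In the second it is the reducible fibre of a ruling; here we
use that a $\PB^1$-bundle over $\CN[[t]]$ is trivial.

The abelian category of coherent sheaves supported on a closed subset depends
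only on the formal completion. Its bounded derived category is the category of
complexes supported on that subset; see \cite[Section 3]{Pir25}. We thus obtain a
fully faithful exact functor
\[
\A\subset\DC_{Z'}(X)\simeq\DC_W(V)\subset\DC(V).
\]
Being admissible in $\DC(X)$, the category $\A$ is saturated, so its image is
admissible in $\DC(V)$ \cite{BK89}. The Euler form vanishes on this image, which
is therefore a phantom by Lemma \ref{numerical}(2). This contradicts Theorem
\ref{smooth-case}.
\end{proof}

We shall use the family of all iterated blow-ups of a surface $Y$. Put
$S_0:=\operatorname{Spec}\CN$ and $\mathcal{Y}_0:=Y$, and define
\begin{equation}\label{universal}
S_{k+1}:=\mathcal{Y}_k,\qquad
\mathcal{Y}_{k+1}:=\mathrm{Bl}_\Delta(\mathcal{Y}_k\times_{S_k}\mathcal{Y}_k).
\end{equation}
Then $\mathcal{Y}_m\to S_m$ is smooth and projective, and its fibres are the
$m$-fold iterated point blow-ups of $Y$. The base $S_m$ is smooth and irreducible,
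and the $m$-tuples of distinct points form a dense open subset of it.

\begin{proof}[Proof of Theorem \ref{main-1}]
Suppose first that $p_g(X)>0$ or $q(X)>0$. Write $X$ as a fibre of
\eqref{universal}, where $Y$ is a minimal model of $X$. A surface with nef
canonical class has only countably many rational curves. So the well placed
tuples form the complement of countably many proper closed subsets of $S_m$.
Choose a morphism from a smooth connected curve $S$ to $S_m$ whose image contains
the point defining $X$ and a well placed tuple. All but countably many points of
$S$ then give well placed tuples. Since $S$ is uncountable, Corollary \ref{spread}
contradicts Lemma \ref{general-blowup}. Hence $p_g(X)=q(X)=0$.

Now suppose that $D\in|-K_X|$. Then $D\neq0$, because $p_g(X)=0$. It follows that
$|2K_X|=\emptyset$, so $X$ is rational by Castelnuovo's criterion. Apply Corollary
\ref{spread} to the family of Lemma \ref{smoothing}. By Lemma \ref{numerical}, we
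get a phantom on a rational surface with a smooth anti-canonical curve. This
contradicts Theorem \ref{smooth-case}.
\end{proof}

Corollary \ref{cor-height} follows from Theorem \ref{main-1} and Lemma
\ref{height}.

\begin{rem}
The proof shows what a counterexample to the Borisov--Kemboi conjecture on a
rational surface would have to do. It would become zero on the general fibre of
every family as in Lemma \ref{smoothing}. Moreover
$\Ext^{-1}(\pi\CO_x,\pi\CO_x)$ would be non-zero at every point $x$ of its support.
\end{rem}

\section{Line bundles on bi-anti-canonical surfaces}\label{sec-pf2}

In this section $X$ and $\mathbb{E}$ are as in Theorem \ref{main-2}. We write
$K:=K_X$, so that $K^2=-1$, and $A_1,\dots,A_{13}$ for the toric system of
$\mathbb{E}$. A non-zero isotropic class is called \emph{positive} if it lies in the
closure of the positive cone. Such a class is pseudo-effective. By the Hodge index
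theorem, two positive isotropic classes have non-negative product, and the product
is zero only if they are proportional.

\subsection{The $(-1)$-classes of the toric system}

\begin{lem}\label{effective}
If $F\in K^\perp$ is a positive isotropic class, then $F$ and $K+F$ are effective.
\end{lem}

\begin{proof}
Riemann--Roch gives $\chi(F)=\chi(K+F)=1$. We have $h^2(K+F)=h^0(-F)=0$. We also
have $h^2(F)=h^0(K-F)=0$, since otherwise $K$ would be pseudo-effective.
\end{proof}

\begin{lem}\label{key}
If $A_i^2=-1$, then $A_i=K+F$ for a primitive positive isotropic class
$F\in K^\perp$.
\end{lem}

\begin{proof}
As $K\cdot A_i=-1$, the class $A_i-K$ is isotropic and orthogonal to $K$. Under the
isometry of Theorem \ref{toric} it corresponds to $D_i+\sum_jD_j$, so it is
non-zero. Thus $A_i=K+kF$, where $F\in K^\perp$ is primitive, positive and
isotropic, and $k\in\ZN\setminus\{0\}$.

By \eqref{acyclic} and Serre duality, neither $K+A_i$ nor $-A_i$ is effective. On
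the other hand,
\begin{align*}
K+A_i&=2(K+F)+(k-2)F,\\
-A_i&=-2K+(K+F)+(-k-1)F.
\end{align*}
By Lemma \ref{effective}, the first class is effective if $k\geq2$. Since $-2K$ is
effective, the second is effective if $k\leq-1$. Hence $k=1$.
\end{proof}

\begin{rem}
Krah's collection has $A_1=2K-E_1=K-(E_1-K)$, which is the case $k=-1$. This is
the possibility that a member of $|-2K|$ removes.
\end{rem}

\subsection{Proof of Theorem \ref{main-2}}

By Theorem \ref{toric} and Lemma \ref{key}, we can fix $i$ such that $A_i=K+F$,
with $F\in K^\perp$ primitive, positive and isotropic.

\begin{proof}[Proof of \textup{(1)}]
Use the family \eqref{universal} with $Y=\PB^2$ and $m=10$. The classes
$H,E_1,\dots,E_{10}$ of a line and of the total exceptional divisors are defined
on the whole family. They identify the Picard groups of all the fibres.

We first examine $A_i$ on a very general fibre, using two classical facts; see
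\cite{DO88,CD12}. The lattice $K^\perp$ is even and unimodular of signature
$(1,9)$, and its Weyl group acts transitively on the primitive positive isotropic
classes. The same group acts birationally, by Cremona transformations, on the
space of configurations of ten points. Now $E_{10}-K$ is primitive, positive and
isotropic, so $A_i=w(E_{10})$ for some element $w$ of the Weyl group. On a very
general fibre, $w(H),w(E_1),\dots,w(E_{10})$ define another blow-down to $\PB^2$,
again at general points. There $A_i$ is therefore a $(-1)$-curve. Contracting it
gives the blow-up of nine general points, which has a smooth anti-canonical curve.

Restrict the family to a smooth connected curve $S$ through the point defining $X$
and a very general point. The line bundles of $\mathbb{E}$ extend over $S$. After
shrinking $S$, they form an exceptional collection $\mathbb{E}_s$ on every fibre.
They define an $S$-linear decomposition with
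$\A_s=\langle\mathbb{E}_s\rangle^\perp$. By Lemma \ref{contract} and Theorem
\ref{smooth-case}, we have $\A_s=0$ for all but countably many $s$. If $\mathbb{E}$
had positive height, this would contradict Lemma \ref{height} and Proposition
\ref{persist}.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
Let $R\in|-2K|$ be the strict transform of the sextic. Every other irreducible
curve $C$ has $K\cdot C=-\frac12R\cdot C\leq0$. By adjunction and the absence of
$(-2)$-curves, the only irreducible curves with negative square are $R$ and the
$(-1)$-curves.

For a $(-1)$-curve $C$, the class $F_C:=C-K$ is isotropic and lies in $K^\perp$. It
is non-zero because $K$ is not effective. It is effective because $\chi(F_C)=1$
and $h^2(F_C)=h^0(2K-C)=0$. So $F_C$ is positive.

\emph{Step 1: $A_i$ is a $(-1)$-curve.} The class $A_i$ is effective by Lemma
\ref{effective}, and it has negative square. So $A_i\cdot C<0$ for some irreducible
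curve $C$ with $C^2<0$. Since $A_i\cdot R=2$, the curve $C$ is a $(-1)$-curve. From
\[
0>A_i\cdot C=(K+F)\cdot(K+F_C)=-1+F\cdot F_C
\]
we get $F\cdot F_C=0$. Thus $F_C=kF$ for an integer $k\geq1$, and
$C\sim A_i+(k-1)F$. Both $A_i$ and $F$ are effective and non-zero, while $C$ is the
only member of its linear system. Therefore $k=1$ and $A_i=C$.

\emph{Step 2: the first contraction.} Let $\sigma\colon X\to X'$ contract $C$, and
put $K':=K_{X'}$. Then $\sigma^*(-K')=F$. This class is effective, and it satisfies
$F\cdot R=0$ and $F\cdot C_1=F\cdot F_{C_1}\geq0$ for every $(-1)$-curve $C_1$. Hence
$-K'$ is nef, and $K'^2=0$. The strict transform of a $(-2)$-curve on $X'$ would
have square $-2$ or $-3$, and $X$ has no such curve. So every irreducible curve
with negative square on $X'$ is a $(-1)$-curve.

By Lemma \ref{contract}, it is enough to show that every exceptional collection of
$12$ line bundles on $X'$ is full.

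\emph{Step 3: the second contraction.} The toric system of such a collection
contains a class $A'$ with $A'^2=K'\cdot A'=-1$. We have $\chi(A')=1$, and $K'-A'$
is negative on the nef class $-K'$. So $A'$ is effective, and $A'\cdot C'<0$ for
some $(-1)$-curve $C'$. Then $A'-C'\in K'^\perp$ and
\[
(A'-C')^2=-2-2A'\cdot C'\geq0 .
\]
The Hodge index theorem gives $A'-C'=aK'$ for some $a\in\mathbb{Q}$. Squaring
$A'=C'+aK'$ yields $-1=-1-2a$, so $A'=C'$.

Let $X''$ be obtained by contracting $C'$. If $\Gamma'$ is the strict transform of
an irreducible curve $\Gamma\subset X''$, then
$-K_{X''}\cdot\Gamma=(-K'+C')\cdot\Gamma'\geq0$. As $K_{X''}^2=1$, the surface $X''$ is
weak del Pezzo. By Theorem \ref{smooth-case}, every exceptional collection of
maximal length on $X''$ is full. A second application of Lemma \ref{contract}
finishes the proof.
\end{proof}

\end{document}
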